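\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Minimum Cut Labeling with Multiple Vertex Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study labeling schemes that report \emph{how well} two vertices remain connected after vertex failures. The vertices of an undirected $n$-vertex graph $G$ receive short labels. From the labels of $s$, $t$ and a set $F$ of at most $f$ failed vertices, and nothing else, one must find the number of internally disjoint $s$-$t$ paths in $G-F$, up to a threshold $k$.

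Two special cases are well studied. Without failures, $O(k\log^3 n)$ bits suffice [Izsak and Nutov, IPL 2012]. For $k=1$, $\poly(f,\log n)$ bits suffice [Parter, Petruschka and Pettie, STOC 2024; Long, Pettie and Saranurak, SODA 2025]. To our knowledge, no such bound was known under multiple vertex failures even for $k=2$.

We give a randomized scheme for all $f$ and $k$, with labels of $O(k^2f(f+k)^3\log^5 n)$ bits and query time $\poly(f,k,\log n)$. Labels that are longer by a factor $(f+k)^2\log^{O(1)}n$ can be constructed in polynomial time. The scheme also handles edge failures, several sources and sinks, and edge connectivity.

The labels hold linear sketches of the inverses of random matrices, arranged along a hierarchy of unbreakable separators. These sketches reveal only part of the matrix whose rank is the answer. The decoder fills in the rest at random, and we show that every small cut survives this completion.
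\end{abstract}

\section{Introduction}

A labeling scheme distributes a data structure over the vertices of a graph, so that a query can be answered from the labels of the vertices it mentions. For connectivity in undirected graphs, such schemes have developed along two lines. One measures the redundancy between two vertices of an intact network. The other decides whether any connection is left after failures. This paper concerns their common generalization: measuring the redundancy that is left.

Let $G=(V,E)$ be an $n$-vertex graph, and let $\kappa_G(s,t)$ be the maximum number of internally vertex-disjoint $s$-$t$ paths. For integers $f,k\ge1$, an \emph{$(f,k)$-cut labeling} assigns a label to each vertex. Given a query $\ang{s,t,F}$ with $|F|\le f$, the labels of $\{s,t\}\cup F$ must determine
\[
\min\{k,\ \kappa_{G-F}(s,t)\}.
\]
The principal measure of quality is the length of the longest label.

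The failure-free problem was introduced by Katz, Katz, Korman and Peleg~\cite{KKKP04}, with labels of $O(2^k\log n)$ bits. Korman~\cite{Korman10} and Hsu and Lu~\cite{HL09} made the dependence on $k$ polynomial, and Izsak and Nutov~\cite{IN12} reached $O(k\log^3n)$ bits. Pettie, Saranurak and Yin~\cite{PSY22} proved that $\Omega(k)$ bits are needed even on average.

Labels under failures go back to Courcelle and Twigg~\cite{CT07}. In general graphs, connectivity has been studied for $k=1$. For edge failures, Dory and Parter~\cite{DP21} obtained $O(\log^3n)$ bits, and Long, Pettie and Saranurak~\cite{LPS26} recently obtained $O(\log^2n)$ bits deterministically. For vertex failures, following~\cite{PP22}, Parter, Petruschka and Pettie~\cite{PPP24} gave $O(f^3\log^5n)$-bit labels and an $\Omega(f)$ lower bound. The upper bound was improved to $O(f^2\log^6n)$ in~\cite{LPS25}.

Neither line extends directly to the general problem. Failure-free labels describe one graph, whereas there are $n^{\Theta(f)}$ graphs $G-F$. A connectivity labeling for $f+k$ failures can test a \emph{given} cut, but the decoder does not hold the labels of the cut vertices. It must decide whether a small cut \emph{exists}, and questions of this kind can be expensive. For instance, deciding whether $F$ separates some pair of vertices requires $\Omega(n^{1-1/f}/f)$ bits~\cite{LPS25}, which is nearly tight~\cite{JPP25}. This leaves the following question, already for biconnectivity.

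\begin{question}\label{q:main}
Does every graph have an $(f,k)$-cut labeling with $\poly(f,k,\log n)$-bit labels?
\end{question}

\paragraph{The Centralized Setting.}
Oracles for plain connectivity under vertex failures have been studied extensively~\cite{DP20,LS22}, including through unbreakable decompositions~\cite{PSSTV22,LLPSW26}. Long and Saranurak~\cite[Section 9]{LS22} asked for vertex-failure oracles for higher edge and vertex connectivity. They noted that the edge-failure, edge-connectivity variant follows from Jin and Sun~\cite{JS21} when $k$ is small. Matrix methods in the style of van den Brand and Saranurak~\cite{BS19} lead to fast queries, but store a dense inverse matrix of quadratic size. Question~\ref{q:main} asks for more than a compact oracle, since the decoder may read only $f+2$ records that are fixed by the query.

\subsection{Our Results}

We answer Question~\ref{q:main} positively, for a somewhat wider class of queries. For disjoint $S,T\subseteq V$, let $\kappa_G(S,T)$ be the maximum number of edge-disjoint $S$-$T$ paths that share no vertex outside $S\cup T$.

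\begin{theorem}\label{thm:main}
For all $f,k\ge1$, there is a randomized scheme that labels the vertices and edges of an $n$-vertex graph $G$ with $O(k^2f(f+k)^3\log^5n)$ bits and has the following guarantee. Let $S,T\subseteq V$ be disjoint and nonempty, and let $F\subseteq (V-S-T)\cup E$, where $|S|+|T|+|F|\le f+2$. From the labels of $S\cup T\cup F$, one can compute
\[
\min\{k,\ \kappa_{G-F}(S,T)\}
\]
in $\poly(f,k,\log n)$ time. Each query is answered correctly with high probability.

These labels are constructed in time $(f+k)^{O((f+k)^2)}\poly(n)$. Labels of $O(k^2f(f+k)^5\log^{13}n)$ bits with the same guarantee can be constructed in $\poly(n)$ time.
\end{theorem}

By the lower bounds of~\cite{PPP24,PSY22}, a polynomial dependence on both $f$ and $k$ is unavoidable. We do not claim that our exponents are optimal. For $k=1$, the specialized labels of~\cite{PPP24,LPS25} are shorter.

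A simple reduction gives the analogous statement for edge cuts.

\begin{corollary}\label{cor:edge}
There is a randomized polynomial-time scheme with $\poly(f,k,\log n)$-bit labels that reports the $s$-$t$ edge connectivity, up to $k$, after at most $f$ vertex and edge failures. The query time is $\poly(f,k,\log n)$, and each answer is correct with high probability.
\end{corollary}

Storing the vertex labels in an array gives vertex-failure oracles for both kinds of connectivity, as asked for in~\cite{LS22}. They take $n\cdot\poly(f,k,\log n)$ space and $\poly(f,k,\log n)$ query time.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Normalizing the input.}
We subdivide every edge of $G$, and use the label of the subdividing vertex as the label of the edge. We then add one vertex adjacent to all others. It is placed in $F$ in every query, and its label is appended to all labels. This changes $\log n$ by a constant factor.

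From now on, $G$ and $n$ refer to the new graph, which is connected. A query consists of disjoint vertex sets $S,T,F$, with no edge between $S$ and $T$. We write
\[
Q=S\cup T\cup F,\qquad h=f+3\ge|Q|,\qquad q=h+k,\qquad \kappa=\kappa_{G-F}(S,T).
\]
By Menger's theorem, $\kappa$ is the least size of a set $C\subseteq V-Q$ such that no component of $G-Q-C$ has neighbors in both $S$ and $T$. We may assume $f,k\le n$.

\paragraph{Linear algebra.}
We work over a prime field $\F$ of size $n^{c}$, up to a constant factor, where $c$ is a large constant. By the Schwartz--Zippel lemma, a nonzero polynomial of degree $d$ vanishes at a uniformly random point with probability at most $d/|\F|$.

Vectors are row vectors. For a matrix $M$, $M[Y,Z]$ is the submatrix with rows $Y$ and columns $Z$, and $M[Y]=M[Y,Y]$. Vectors and matrices are padded with zeros when used over a larger index set. The empty matrix counts as invertible.

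Suppose the indices of a square matrix $M$ are partitioned into $P$ and $O$, with $M[O]$ invertible. The \emph{Schur complement} of $M$ onto $P$ is $N=M[P]-M[P,O]M[O]^{-1}M[O,P]$. We use three standard facts.
\begin{itemize}
\item[(S1)] For $P_1,P_2\subseteq P$, we have $\rank M[P_1\cup O,P_2\cup O]=|O|+\rank N[P_1,P_2]$.
\item[(S2)] If $M$ is invertible, then so is $N$, and $N^{-1}=M^{-1}[P]$.
\item[(S3)] For $x\in\F^P$, the vector $z=(x,\,-xM[P,O]M[O]^{-1})$ satisfies $zM=(xN,0)$.
\end{itemize}

\section{Technical Overview}

The scheme combines an algebraic description of cuts with a hierarchy of separators. We describe the two tools, the obstacle to turning them into labels, and how we get around it.

\subsection{Basic Tools (I): Cuts as Ranks}

Let $M$ be a random matrix whose nonzero entries lie on the diagonal and on the arcs of a digraph. Ranks of submatrices of $M$ and $M^{-1}$ count disjoint paths. This principle is classical, and versions of it underlie the connectivity algorithms of~\cite{LLW88,CLL13,AJ23}. By (S1), the relevant rank can be read from the Schur complement $N$ of $M$ onto any set that contains the query.

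Thus a small matrix determines the answer. Its entries, however, depend on the query vertices jointly, and a short label cannot list a value for every possible partner.

\subsection{Basic Tools (II): Unbreakable Hierarchies}

We decompose $G$ by recursively removing balanced separators, called \emph{bags}. The recursion has logarithmic depth, and each recursive piece has few outside neighbors. As in the hierarchy of~\cite{PPP24}, a query \emph{affects} only the ancestors of the bags it meets, so each vertex can afford to store data about all its ancestors.

We require the bags to be \emph{unbreakable}: after any $q$ deletions, almost all of a bag lies in one component. As in nested dissection~\cite{LRT79}, the matrix $N$ is a sum of local matrices $N_b$, one for each affected node $b$. The matrix $N_b$ is indexed by a small set of \emph{ports}, where the part of the graph assigned to $b$ meets the query and the other parts.

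\subsection{First Attempt: Storing the Local Matrices}

If bags were small, each vertex could store the local data of its ancestors in full. But a bag may contain almost all of $G$, as it does in an expander. Its ports then come from different labels, none of which knows the others. We cannot hope to recover $N_b$.

\subsection{Resolution: Sparse Vectors and Random Completion}

Only a small part of $N_b$ matters. Fix a small cut, and suppose the large component of the bag is on the sink side. The cut forces a block of $N_b$ to have low rank. The linear dependencies that witness this extend, by (S3), to vectors supported on the source side. Such vectors are \emph{sparse} on the bag, and sparse vectors can be detected by linear sketches of the rows of an inverse matrix. If the large component is on the source side, the same holds for columns.

The decoder therefore collects all linear relations that the sketches certify. It then picks a \emph{random} local inverse that satisfies them. Correctness follows from two opposite inequalities.
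\begin{itemize}
\item The true matrix satisfies the relations, so a random solution gives at least the true rank.
\item Every solution retains the dependencies of a small minimum cut, so the rank is at most what that cut allows.
\end{itemize}
The decoder never has to find the cut, or to know which side of it is large.

\subsection{Organization}

Section~\ref{sec:hier} constructs the hierarchy. Section~\ref{sec:aux} defines the matrices and relates them to cuts. Section~\ref{sec:labels} describes the sketches and labels, and Section~\ref{sec:query} gives the query algorithm. Section~\ref{sec:edge} treats edge connectivity, and Section~\ref{sec:conc} lists open problems.

\section{An Unbreakable Hierarchy}\label{sec:hier}

We use the following form of unbreakability.

\begin{definition}
A set $\beta\subseteq V(H)$ is \emph{$(r,q)$-cohesive} in a graph $H$ if, for every $X\subseteq V(H)$ with $|X|\le q$, there is a set $D$ with $|\beta-D|\le r$ that is either empty or the vertex set of a component of $H-X$.
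\end{definition}

A \emph{hierarchy} is a rooted tree whose nodes $b$ carry bags $\beta(b)$ that partition $V$. Let $V(b)$ be the union of the bags in the subtree of $b$. Let $\sigma(b)$ be the set of vertices outside $V(b)$ that have a neighbor in $V(b)$. The \emph{home} of a vertex is the node whose bag contains it.

\begin{theorem}\label{thm:hier}
The graph $G$ has a hierarchy with the following properties.
\begin{enumerate}
\item[(H1)] Its height is at most $\log n$.
\item[(H2)] For each node $b$, the sets $V(c)$ of its children $c$ are the components of $G[V(b)]-\beta(b)$.
\item[(H3)] $|\sigma(b)|\le a$ for each node $b$.
\item[(H4)] $\beta(b)$ is $(r,q)$-cohesive in $G[V(b)]$ for each node $b$.
\end{enumerate}
One can achieve $a=O(q\log n)$ and $r=2q$ in time $q^{O(q^2)}\poly(n)$. One can achieve $a=O(q^2\log^4n)$ and $r=O(q\log^2n)$ in randomized polynomial time.
\end{theorem}

By (H2), the homes of two adjacent vertices are equal or related by ancestry. In particular, $\sigma(b)$ lies in the bags of strict ancestors of $b$, and $\sigma(c)\subseteq\beta(b)\cup\sigma(b)$ for every child $c$ of $b$.

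Theorem~\ref{thm:hier} follows from the next lemma.

\begin{lemma}\label{lem:sep}
Every connected graph $H$ with at most $n$ vertices has an $(r,q)$-cohesive set $\beta$ such that each component of $H-\beta$ has at most $|V(H)|/2$ vertices and at most $a_0$ neighbors in $\beta$. One can achieve
\begin{enumerate}
\item[(a)] $a_0=q$ and $r=2q$ in time $q^{O(q^2)}\poly(n)$, or
\item[(b)] $a_0=O(q^2\log^3n)$ and $r=O(q\log^2n)$ in randomized polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Apply Lemma~\ref{lem:sep} to $G$ to get the root bag, and recurse on the remaining components. Properties (H1), (H2) and (H4) are immediate. A child $c$ of $b$ has $|\sigma(c)|\le|\sigma(b)|+a_0$, so (H3) holds with $a=a_0\lceil\log n\rceil$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sep}(a)}

We use the following known result; see also~\cite{CKL21,ALLLS25}.

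\begin{theorem}[Korhonen~\cite{Kor25}]\label{thm:lean}
In time $q^{O(q^2)}\poly(n)$, one can compute a tree decomposition of $H$ with two properties. Adjacent bags share at most $q$ vertices. Moreover, if $L\cup R=V(H)$, $|L\cap R|\le q$, and no edge joins $L-R$ to $R-L$, then every bag $\beta$ satisfies $\min\{|\beta\cap L|,|\beta\cap R|\}\le q$.
\end{theorem}

Every tree decomposition has a bag $\beta$ whose removal leaves components of size at most $|V(H)|/2$. Choose such a bag. The neighbors of each component lie in the intersection of $\beta$ with one adjacent bag, so there are at most $q$ of them.

Let $|X|\le q$. If $|\beta|\le q$, take $D=\emptyset$. Otherwise start with $L=X$, and add the components of $H-X$ to $L$ one at a time. Let $D$ be the component whose addition first makes $|\beta\cap L|>q$. Then $X$ and the components not yet added contain at most $q$ vertices of $\beta$, by Theorem~\ref{thm:lean}. So do $X$ and the components added before $D$. Hence $|\beta-D|\le2q$. \qed

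\subsection{Proof of Lemma~\ref{lem:sep}(b)}

We start from an expanding balanced separator. This is the building block of the expander hierarchies of Long, Pettie and Saranurak~\cite{LPS25}, and we include the short argument.

\begin{lemma}\label{lem:exp}
There is an integer $\alpha=O(\log n)$, $\alpha\ge2$, such that the following holds. Given a connected graph $H$ with at most $n$ vertices, one can find in randomized polynomial time a set $Y$ such that each component of $H-Y$ has at most $|V(H)|/2$ vertices, and $Y$ is $(\alpha j,j)$-cohesive in $H$ for every $j\ge0$.
\end{lemma}

\begin{proof}
A \emph{separation} is a partition $(L,X,R)$ of $V(H)$ with no $L$-$R$ edge. Define its \emph{weight} as $\min\{|Y\cap(L\cup X)|,|Y\cap(R\cup X)|\}$. Feige, Hajiaghayi and Lee~\cite{FHL08} approximate the minimum ratio of $|X|$ to the weight within a factor $O(\sqrt{\log n})$. (They use the product of the two quantities, which changes the factor by at most $2$.) Thus we either find a separation whose weight exceeds $|X|$, or conclude that every separation has weight at most $|X|/\phi$, for a fixed $\phi=\Omega(1/\log n)$ with $\phi\le1$.

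Begin with $Y=V(H)$. While a separation of the first kind is found, name its sides so that $|L|\le|R|$, and replace $Y$ by $(Y-L)\cup X$. This decreases $|Y|$. Each new component of $H-Y$ lies inside $L$ or inside an old component, so the size bound is maintained.

Consider the final $Y$ and any set $X$. If a component $D$ of $H-X$ holds at least half of $Y-X$, then the separation with $L=D$ has weight $|Y-D|$. Hence $|Y-D|\le|X|/\phi$. Otherwise the components can be split into two groups, each holding at least a third of $Y-X$. Then $|Y|\le3|X|/\phi$, and we take $D=\emptyset$. So $\alpha=\lceil3/\phi\rceil$ suffices.
\end{proof}

The components left by $Y$ may have many neighbors. We enlarge $Y$ to repair this. Set
\[
r=\alpha q(1+\lceil\log n\rceil),\qquad w=2r,\qquad a_0=w\big((\alpha+1)q+1\big).
\]

\paragraph{The procedure.}
Let $\beta$ initially be the set that Lemma~\ref{lem:exp} returns for $H$. Declare all components of $H-\beta$ \emph{open}. While some component $U$ is open, process it as follows.

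Apply Lemma~\ref{lem:exp} to $H[U]$, obtaining $Y_U$. Consider paths that start in $Y_U$ and stay in $U$ until their last vertex, which is in $\beta$. Give each vertex of $U$ capacity $w$, and each vertex of $\beta$ capacity $1$. Compute a maximum integral flow along such paths, and let $\nu$ be its value. We view it as $\nu$ unit paths, whose last vertices are distinct.
\begin{itemize}
\item \emph{Case 1: $\nu\ge a_0$.} Add $Y_U$ to $\beta$, and declare the components of $H[U]-Y_U$ open.
\item \emph{Case 2: $\nu<a_0$.} Let $Z\subseteq U\cup\beta$ be a vertex cut of capacity $\nu$, and add $Z\cap U$ to $\beta$. Components of $H[U]-Z$ that meet $Y_U$ become \emph{closed}. The others become open.
\end{itemize}

All neighbors of a closed component lie in $Z$, so there are fewer than $a_0$ of them. A newly opened component avoids $Y_U$, so its size is at most $|U|/2$. Hence each vertex lies in at most $\log n$ processed sets, and the procedure takes polynomial time. At the end, all components of $H-\beta$ are closed and have at most $|V(H)|/2$ vertices.

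\paragraph{Cohesion.}
Fix $X$ with $|X|\le q$. Let $D$ be the set that Lemma~\ref{lem:exp} provides for $X$ and the initial $\beta$, so initially $|\beta-D|\le\alpha q$. We prove by induction that processing $U$ increases $|\beta-D|$ by at most $\alpha|X\cap U|$. The increases sum to at most $\alpha q\log n$. So $|\beta-D|\le r$ holds throughout, and we may use this bound before each step.

\medskip
\underline{Case 1.} Let $D_U$ be the set that Lemma~\ref{lem:exp} provides for $Y_U$ and $X\cap U$, so that $|Y_U-D_U|\le\alpha|X\cap U|$. At most $w\alpha q$ flow paths start outside $D_U$, and at most $wq$ meet $X\cap U$. At least $w>r$ paths remain, and each lies in $D_U$ apart from its last vertex. Their last vertices are distinct vertices of $\beta$, so one of them is in $D$. Therefore $D_U\subseteq D$, and at most $\alpha|X\cap U|$ new vertices lie outside $D$.

\medskip
\underline{Case 2.} Every vertex of $Z\cap U$ lies on exactly $w$ flow paths, and every flow path meets $Z$ exactly once. Let $v\in(Z\cap U)-D$. At most $r=w/2$ of the paths through $v$ end outside $D$. Each of the others joins $v$ to $D$, and so must meet $X\cap U$. Only $w|X\cap U|$ flow paths meet $X\cap U$. Hence there are at most $2|X\cap U|\le\alpha|X\cap U|$ such vertices $v$.

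\medskip
Thus the final $\beta$ is $(r,q)$-cohesive, which proves Lemma~\ref{lem:sep}(b). \qed

\section{Auxiliary Matrices}\label{sec:aux}

Fix a hierarchy from Theorem~\ref{thm:hier}, with $a\ge1$. All further random choices are independent of it.

\subsection{The Random Matrix}

Each vertex $v$ has $2k+1$ \emph{copies}: a transit copy $v^0$, source copies $v^{+1},\dots,v^{+k}$, and sink copies $v^{-1},\dots,v^{-k}$. For $Y\subseteq V$, let $Y^0$, $Y^+$ and $Y^-$ be the sets of copies of each kind, and let $\wh Y$ be their union. For every ordered pair $(u,v)$ of adjacent vertices and every $j\in[k]$, create the arcs
\[
u^0\to v^0,\qquad u^{+j}\to v^0,\qquad u^0\to v^{-j}.
\]
The matrix $M$ is indexed by $\wh V$. It has independent uniform entries on the diagonal and at the positions (tail, head) of the arcs. Its other entries are zero. When a vertex set is used to index a matrix or vector, it stands for all copies of its vertices.

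For each node $b$ we define two matrices that do not depend on the query.
\begin{itemize}
\item $K_b$ is obtained from $M[V(b)\cup\sigma(b)]$ by replacing the $\sigma(b)\times\sigma(b)$ block with the identity.
\item $\Delta_b=-M[\sigma(b),V(b)]\,M[V(b)]^{-1}M[V(b),\sigma(b)]$.
\end{itemize}

The determinant of $K_b$, and that of any principal submatrix of $M$, is a polynomial of degree at most $|\wh V|$ in the random entries. It is nonzero, since it equals $1$ when $M$ is the identity. For a fixed query, we will invert only polynomially many of these matrices, and their index sets do not depend on $M$. With high probability they are all invertible, and we assume this from now on.

\subsection{Affected Nodes, Ports, and Local Matrices}

Fix a query. A node $b$ is \emph{affected} if $V(b)\cap Q\ne\emptyset$. The affected nodes form a subtree that contains the root. Define the \emph{ports} and the \emph{interior} of an affected node $b$ by
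\[
P(b)=\sigma(b)\cup\big(Q\cap\beta(b)\big)\cup\bigcup_c\sigma(c),
\qquad
O(b)=V(b)-P(b)-\bigcup_cV(c),
\]
where $c$ ranges over the affected children of $b$. Then $P(b)\subseteq\beta(b)\cup\sigma(b)$ and $|P(b)|\le(h+1)a$. Let $P$ be the union of all $P(b)$. It contains $Q$, and every vertex of $P$ has an affected home.

\begin{lemma}\label{lem:ports}
For each affected $b$, we have $P\cap\beta(b)=P(b)\cap\beta(b)$, and every neighbor of $O(b)$ lies in $O(b)\cup P(b)$. The sets $O(b)$ partition $V-P$.
\end{lemma}

\begin{proof}
A vertex $u\in P\cap\beta(b)$ is in $Q$, or in $\sigma(c')$ for an affected strict descendant $c'$ of $b$. In the latter case, $u\in\sigma(c)$ for the child $c$ of $b$ on the path to $c'$, and $c$ is affected. Either way, $u\in P(b)$.

The set $O(b)$ consists of $\beta(b)-P(b)$ and the sets $V(c)$ of the unaffected children of $b$. This gives the partition. A neighbor of $O(b)$ outside $V(b)$ is in $\sigma(b)$. No neighbor lies in $V(c)$ for an affected child $c$, because $O(b)$ avoids $\sigma(c)$.
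\end{proof}

Let $M_b$ be $M[P(b)]$ with its $\sigma(b)\times\sigma(b)$ block set to zero. Define the following matrices, all indexed by $P(b)$:
\begin{align*}
N_b&=M_b-M[P(b),O(b)]\,M[O(b)]^{-1}M[O(b),P(b)],\\
\Gamma_b&=K_b^{-1}[P(b)],\\
E_b&=I_{\sigma(b)}+\sum_{c\text{ affected child of }b}\Delta_c.
\end{align*}
Here $I_{\sigma(b)}$ is the identity on the copies of $\sigma(b)$. Let $N$ be the Schur complement of $M$ onto $P$.

\begin{lemma}\label{lem:sum}
We have $N=\sum_bN_b$, summed over the affected nodes. For each affected $b$, the Schur complement of $K_b$ onto $P(b)$ is $\Gamma_b^{-1}=N_b+E_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ports}, $M[V-P]$ is block diagonal with blocks $M[O(b)]$, and the block $O(b)$ interacts only with $P(b)$. So the first claim reduces to $M[P]=\sum_bM_b$.

A nonzero entry of $M[P]$ belongs to two equal or adjacent vertices of $P$. Their homes are equal or related by ancestry. The entry appears in $M_b$ exactly when both vertices are in $P(b)$ and at least one is in $\beta(b)$. This holds for the deeper of the two homes, by Lemma~\ref{lem:ports}, and for no other node.

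For the second claim, $K_b[P(b)]=M_b+I_{\sigma(b)}$. The remaining principal submatrix of $K_b$ is block diagonal. Its blocks are $M[O(b)]$ and the matrices $M[V(c)]$ of the affected children. Eliminating $O(b)$ turns $M_b$ into $N_b$, and eliminating $V(c)$ adds $\Delta_c$. Now apply (S2).
\end{proof}

\subsection{Paths and Cuts as Ranks}

Let $U=Q^0\cup S^+$ and $W=Q^0\cup T^-$. For any matrix $N'$ indexed by $\wh P$, define its \emph{excess} as
\[
\ex(N')=\rank N'[\wh P-W,\ \wh P-U]-|\wh P-(U\cup W)|.
\]

\begin{lemma}\label{lem:paths}
With high probability, $\ex(N)\ge\min\{k,\kappa\}$.
\end{lemma}

\begin{proof}
Let $j=\min\{k,\kappa\}$. Take $j$ paths from $S$ to $T$ whose interiors are disjoint and avoid $Q$. Lift the $i$-th path to the digraph, using the $i$-th source copy of its first vertex, the transit copies of its interior, and the $i$-th sink copy of its last vertex.

Consider the positions of the arcs of these paths, together with the diagonal positions of all indices that lie neither in $U\cup W$ nor on a path. These positions are in distinct rows of $\wh V-W$ and distinct columns of $\wh V-U$. There are $|\wh V-(U\cup W)|+j$ of them. They carry distinct variables, so the minor on their rows and columns is a nonzero polynomial. Thus, with high probability,
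\[
\rank M[\wh V-W,\ \wh V-U]\ge|\wh V-(U\cup W)|+j.
\]
Subtract $|\wh V-\wh P|$ from both sides and use (S1).
\end{proof}

For the rest of this section, suppose that $\kappa<k$. Fix a minimum cut $C\subseteq V-Q$, depending only on the query, and set $X=Q\cup C$. Then $|X|\le q$. Let $V_A$ be the union of the components of $G-X$ that have a neighbor in $S$, and let $V_B=V-X-V_A$. Define
\[
A=\wh{V_A}\cup S^+\cup(X-T)^-,\qquad B=\wh{V_B}\cup T^-\cup(X-S)^+.
\]
The sets $A$, $X^0$ and $B$ partition $\wh V$. Source copies have no entering arcs, and sink copies have no leaving arcs. Also, no edge joins $V_A\cup S$ to $V_B\cup T$. Therefore
\begin{equation}\label{eq:zero}
M[A,B]=0.
\end{equation}

\begin{lemma}\label{lem:cut}
If a matrix $N'$ indexed by $\wh P$ satisfies $\rank N'[A\cap\wh P,\ B\cap\wh P]\le|C-P|$, then $\ex(N')\le\kappa$.
\end{lemma}

\begin{proof}
The block $N'[A\cap\wh P,B\cap\wh P]$ is obtained from $N'[\wh P-W,\wh P-U]$ by deleting the rows outside $A$ and the columns outside $B$. We count these deletions.

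An index of $(A\cup B)\cap\wh P$ accounts for one deletion if it is outside $U\cup W$, and for none otherwise. An index of $Q^0$ accounts for none. An index of $(C\cap P)^0$ accounts for two. The total is $|\wh P-(U\cup W)|+|C\cap P|$. Each deletion lowers the rank by at most one, so $\ex(N')\le|C\cap P|+|C-P|=\kappa$.
\end{proof}

We now identify the dependencies that the cut creates in each $N_b$. For a vector $x$ indexed by $P(b)$, let
\[
\ext(x)=-xM[P(b),O(b)]\,M[O(b)]^{-1}.
\]
Let $\mathcal X_b$ be the space of vectors $x$ that are supported in $A\cap\wh{P(b)}$ and for which $\ext(x)$ vanishes on $(C\cap O(b))^0$. Among the vectors supported in $A\cap\wh{P(b)}$, this space has codimension at most $|C\cap O(b)|$.

\begin{lemma}\label{lem:kernel}
For every $x\in\mathcal X_b$, both $\ext(x)$ and $xN_b$ vanish on $B$.
\end{lemma}

\begin{proof}
Let $z=(x,\ext(x))$ and $B'=B\cap\wh{O(b)}$. By the definition of $\ext$, the vector $zM$ vanishes on $\wh{O(b)}$, and hence on $B'$. The vector $z$ is supported in $A\cup B'$, since $O(b)$ avoids $Q$. By~\eqref{eq:zero}, we get $z|_{B'}M[B']=0$. As $M[B']$ is invertible, $z|_{B'}=0$.

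So $z$ is supported in $A$. Applying~\eqref{eq:zero} again shows that $xN_b=xM_b+\ext(x)M[O(b),P(b)]$ vanishes on $B$.
\end{proof}

Lemma~\ref{lem:kernel} uses only~\eqref{eq:zero} and invertibility. It therefore has a \emph{mirror version}, in which all matrices are transposed and $A$ and $B$ are exchanged.

\section{Sketching and Labeling}\label{sec:labels}

\subsection{Sketching Tools}

Let $\ell=\Theta(r\log n)$, with a large enough constant, and let $m=2(2k+1)(h+1)a$. For each node $b$ and each $\rho\in[\ell]$, we make two independent random choices.
\begin{itemize}
\item A \emph{sample} $R_{b,\rho}$ contains each vertex of $\beta(b)\cup\sigma(b)$ independently with probability $1/(r+1)$.
\item A matrix $\Phi_{b,\rho}$ has one row for each index of $K_b$, and $m$ columns. The rows in $\wh{R_{b,\rho}}$ are uniformly random, and the other rows are zero.
\end{itemize}
For an index $i$ of $K_b$, let $e_i$ be its unit vector. The \emph{sketch of $i$ at $b$} consists of the vectors
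\[
e_i\Phi_{b,\rho},\qquad e_iK_b^{-1}\Phi_{b,\rho},\qquad e_i(K_b^{-1})^{\top}\Phi_{b,\rho}\qquad(\rho\in[\ell]),
\]
and of $\ell$ bits that record which samples contain the vertex of $i$.

Suppose the sketches of all indices in $\wh{P(b)}$ are known. By linearity, we can then evaluate $(yK_b^{-1}-x)\Phi_{b,\rho}$ for any vectors $x,y$ indexed by $P(b)$. This lets us test a proposed value of $\Gamma_b$.

\begin{definition}\label{def:consistent}
A matrix $\wt\Gamma$ indexed by $P(b)$ is \emph{consistent} at $b$ if the following hold for all $\rho\in[\ell]$ and all vectors $x,y$ indexed by $P(b)$.
\begin{enumerate}
\item If $(yK_b^{-1}-x)\Phi_{b,\rho}=0$, then $y\wt\Gamma-x$ vanishes on all copies of $R_{b,\rho}\cap P(b)$.
\item If $(y(K_b^{-1})^{\top}-x)\Phi_{b,\rho}=0$, then $y\wt\Gamma^{\top}-x$ vanishes on all copies of $R_{b,\rho}\cap P(b)$.
\end{enumerate}
\end{definition}

In each item, the pairs $(x,y)$ that satisfy the hypothesis form a linear space. It suffices to impose the conclusion for a basis of that space. Hence consistency is a system of linear equations in the entries of $\wt\Gamma$, and the system can be computed from the sketches by Gaussian elimination.

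\begin{lemma}\label{lem:true}
With high probability, $\Gamma_b$ is consistent at $b$ for every affected $b$.
\end{lemma}

\begin{proof}
Fix $M$, $b$ and $R_{b,\rho}$. Restrict all vectors of the form $yK_b^{-1}-x$ to $\wh{R_{b,\rho}}$. The restrictions form a space of dimension at most $2|\wh{P(b)}|\le m$. A uniformly random linear map to $\F^m$ is injective on this space with probability at least $1-2/|\F|$.

When it is injective, the hypothesis of item 1 implies that $yK_b^{-1}-x$ vanishes on $\wh{R_{b,\rho}}$. On the ports, this vector equals $y\Gamma_b-x$. Item 2 is symmetric. Finish with a union bound over $b$ and $\rho$.
\end{proof}

\subsection{The Labels}

Vertices and nodes have $O(\log n)$-bit identifiers. Algorithm~\ref{alg:label} defines the labels.

\begin{algorithm}[H]
\caption{The label of a vertex $v$}\label{alg:label}
\begin{algorithmic}[1]
\State \textbf{store} the identifier of $v$
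\For{each node $b$ on the path from the root to the home of $v$, in order}
  \State \textbf{store} the identifier of $b$, the identifiers of $\sigma(b)$, and $\Delta_b$
  \If{$b$ is the home of $v$}
     \State $J\gets\sigma(b)\cup\{v\}$
  \Else
     \State $J\gets\sigma(b)\cup\sigma(c)$, where $c$ is the next node on the path
  \EndIf
  \State \textbf{store} the sketch at $b$ of every index in $\wh J$
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Length analysis.}
The path has $O(\log n)$ nodes. At each of them we store $O(ka)$ sketches of $O(\ell m)$ field elements each, which dominates the $O(k^2a^2)$ entries of $\Delta_b$. A field element takes $O(\log n)$ bits. The label length is therefore
\begin{equation}\label{eq:length}
O(ka\,\ell m\log^2n)=O(k^2f\,a^2r\log^3n).
\end{equation}
Given the hierarchy, all labels can be computed in polynomial time.

\section{Answering Queries}\label{sec:query}

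The labels of $Q$ list the affected nodes and their parents. For each affected $b$, they determine $P(b)$ and $E_b$. They also contain the sketch at $b$ of every index in $\wh{P(b)}$, because each port lies in the set $J$ of some query vertex in $V(b)$. Hence Algorithm~\ref{alg:query} can be run from the labels alone.

\begin{algorithm}[H]
\caption{Answering a query $\ang{S,T,F}$}\label{alg:query}
\begin{algorithmic}[1]
\For{each affected node $b$}
  \State choose $\wt\Gamma_b$ uniformly among the matrices consistent at $b$
  \State $\wt N_b\gets\wt\Gamma_b^{-1}-E_b$ \Comment{abort if $\wt\Gamma_b$ does not exist or is singular}
\EndFor
\State $\wt N\gets\sum_b\wt N_b$
\State \Return $\min\{k,\ \ex(\wt N)\}$
\end{algorithmic}
\end{algorithm}

There are $O(f\log n)$ affected nodes, and all matrices and linear systems have size $\poly(f,k,\log n)$. So the running time is $\poly(f,k,\log n)$. We prove correctness by bounding $\ex(\wt N)$ from both sides.

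\paragraph{The completion keeps the paths.}

\begin{lemma}\label{lem:lower}
With high probability, the algorithm does not abort and $\ex(\wt N)\ge\min\{k,\kappa\}$.
\end{lemma}

\begin{proof}
Fix labels for which the conclusions of Lemmas~\ref{lem:paths} and~\ref{lem:true} hold. The consistent matrices at each $b$ form a nonempty affine space. Parametrize these spaces by free variables, to which the algorithm assigns independent uniform values.

Let $j=\rank N[\wh P-W,\wh P-U]$, and fix a nonsingular $j\times j$ submatrix of this block. Let $\mu$ be the corresponding minor of $\wt N$, viewed as a rational function of the variables. Let $\delta=\prod_b\det\wt\Gamma_b$. Every entry of $\delta\wt N$ is a polynomial of degree at most $d=\sum_b|\wh{P(b)}|$. Hence $g=\delta\cdot(\delta^j\mu)$ is a product of two polynomials, and its degree is at most $(j+1)d=\poly(n)$.

At the point $(\wt\Gamma_b)_b=(\Gamma_b)_b$, Lemma~\ref{lem:sum} gives $\wt N=N$, so $g\ne0$ there. Thus $g$ is nonzero at the random point with high probability. In that event every $\wt\Gamma_b$ is invertible and $\mu\neq0$, so $\ex(\wt N)\ge\ex(N)\ge\min\{k,\kappa\}$.
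\end{proof}

\paragraph{The completion keeps the cut.}

\begin{lemma}\label{lem:upper}
Suppose $\kappa<k$. With high probability over the labels, every choice of invertible consistent matrices $\wt\Gamma_b$ gives $\ex(\wt N)\le\kappa$.
\end{lemma}

\begin{proof}
Use the sets $C,X,A,B$ of Section~\ref{sec:aux}. Fix an affected node $b$. We show that
\begin{equation}\label{eq:local}
\rank\wt N_b\big[A\cap\wh{P(b)},\ B\cap\wh{P(b)}\big]\le|C\cap O(b)|.
\end{equation}

By (H4), there is a set $D$ with $|\beta(b)-D|\le r$ that is empty or a component of $G[V(b)]-X$. It is contained in $V_A$ or in $V_B$. First suppose that $D\subseteq V_B$.

\medskip
\underline{Good samples.}
Let $Z=\beta(b)-D-P(b)$. This set has at most $r$ vertices and does not depend on the samples. Call a sample \emph{good for} a port $u\in P(b)$ if it contains $u$ and avoids $Z$. Each sample is good for $u$ with probability at least
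\[
\frac1{r+1}\Big(1-\frac1{r+1}\Big)^r\ge\frac1{e(r+1)}.
\]
With high probability, every port of every affected node has a good sample.

\medskip
\underline{The dependencies are certified.}
Let $x\in\mathcal X_b$ and $y=x\Gamma_b^{-1}$. Apply (S3) to $K_b$, whose Schur complement onto $P(b)$ is $\Gamma_b^{-1}$. This gives a vector $z$ that equals $x$ on the ports and satisfies $zK_b=y$. In other words, $z=yK_b^{-1}$. By the block structure noted in the proof of Lemma~\ref{lem:sum}, $z$ equals $\ext(x)$ on $O(b)$.

Let $u\in P(b)$, and let $R_{b,\rho}$ be good for $u$. Every vertex of $R_{b,\rho}$ that is not a port lies in $D\cap O(b)$, so all its copies are in $B$. By Lemma~\ref{lem:kernel}, $z$ vanishes on these copies. Hence $z-x$ vanishes on all of $\wh{R_{b,\rho}}$, and
\[
(yK_b^{-1}-x)\Phi_{b,\rho}=0.
\]
By item 1 of Definition~\ref{def:consistent}, $y\wt\Gamma_b-x$ vanishes on the copies of $u$. As $u$ was arbitrary, $y\wt\Gamma_b=x$. It follows that
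\[
x\wt N_b=x\wt\Gamma_b^{-1}-xE_b=y-xE_b=xN_b.
\]
By Lemma~\ref{lem:kernel}, this vector vanishes on $B$. So the left kernel of the block in~\eqref{eq:local} contains $\mathcal X_b$, which has codimension at most $|C\cap O(b)|$. This proves~\eqref{eq:local}.

If instead $D\subseteq V_A$, transpose all matrices and exchange $A$ with $B$. The same argument, with the mirror version of Lemma~\ref{lem:kernel} and item 2 of Definition~\ref{def:consistent}, again proves~\eqref{eq:local}.

\medskip
\underline{Summing over the nodes.}
The sets $O(b)$ partition $V-P$. By~\eqref{eq:local} and subadditivity of rank,
\[
\rank\wt N[A\cap\wh P,\ B\cap\wh P]\le\sum_b|C\cap O(b)|=|C-P|.
\]
Lemma~\ref{lem:cut} now gives $\ex(\wt N)\le\kappa$.
\end{proof}

\paragraph{Finalizing.}
If $\kappa\ge k$, then Lemma~\ref{lem:lower} shows that the output is $k$. If $\kappa<k$, then Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that the output is $\kappa$. Both statements hold with high probability.

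Substituting the two parameter choices of Theorem~\ref{thm:hier} into~\eqref{eq:length} gives label lengths $O(k^2fq^3\log^5n)$ and $O(k^2fq^5\log^{13}n)$. Since $q=O(f+k)$, this completes the proof of Theorem~\ref{thm:main}.

\section{Edge Connectivity}\label{sec:edge}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Here $G$ denotes the original input graph. Form a graph $G'$ with $k$ \emph{twins} for each vertex of $G$, and one \emph{edge-vertex} for each edge of $G$. Join each edge-vertex to all twins of its two endpoints.

Label $G'$ by the polynomial-time scheme of Theorem~\ref{thm:main}, with $k(f+2)$ in place of $f$. A vertex of $G$ receives the labels of its twins, and an edge receives the label of its edge-vertex.

Given $\ang{s,t,F}$, let $S$ and $T$ be the sets of twins of $s$ and $t$. Let $F'$ consist of the twins of the failed vertices and the edge-vertices of the failed edges. There is no $S$-$T$ edge, so $\kappa_{G'-F'}(S,T)$ is the least number of vertices outside $S\cup T$ that separate $S$ from $T$ in $G'-F'$.

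Every $s$-$t$ edge cut of $G-F$ gives such a separator of the same size. Conversely, a separator of size less than $k$ misses some twin of every surviving vertex. Its edge-vertices alone must therefore correspond to an $s$-$t$ edge cut of $G-F$. So the two connectivities agree up to $k$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We showed that minimum cuts of size up to $k$, after $f$ vertex failures, can be measured from labels of $\poly(f,k,\log n)$ bits. The labels retain only the linear dependencies that a small cut can create, and the decoder replaces everything else by random values. Several questions remain.

\paragraph{Label Length.}
The known lower bound is $\Omega(f+k)$. Can it be matched up to polylogarithmic factors? Our labels store a full matrix on the boundary of each ancestor, so a linear bound would need a different layout.

\paragraph{Derandomization.}
Both the labeling and the decoder rely on generic matrices. Is there a deterministic scheme with polynomial label length, construction time and query time?

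\paragraph{Reporting the Cut.}
The decoder learns the size of a minimum cut without locating it. Can labels of comparable length also name its vertices?

\end{document}
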